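\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{pro}[them]{Proposition}
\newtheorem{coro}[them]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The Jost--Wang classification]
{An elementary proof of the Jost--Wang classification for the Toda
system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost and Wang proved that the solutions of the $SU(N+1)$ Toda system
\[
-\frac12\Delta u_i=\sum_{j=1}^N a_{ij}e^{u_j}\quad\text{in }\R^2,
\qquad \int_{\R^2}e^{u_i}<\infty,\qquad i=1,\dots,N,
\]
all come from rational normal curves in $\CP^N$. We give a short,
self-contained proof. Its only estimate is one application of the mean
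value inequality. It needs no asymptotic expansion of the solution and
no value distribution theory.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $N\ge1$ and let $(a_{ij})$ be the Cartan matrix of
$SU(N+1)$, so that $a_{ii}=2$, $a_{ij}=-1$ if $|i-j|=1$, and $a_{ij}=0$
otherwise. This note concerns the open Toda system
\begin{equation}\label{toda}
-\frac12\Delta u_i=\sum_{j=1}^N a_{ij}e^{u_j}\quad\text{in }\R^2=\C,
\qquad i=1,\dots,N,
\end{equation}
under the finite mass condition
\begin{equation}\label{mass}
\int_{\R^2}e^{u_i}<\infty,\qquad i=1,\dots,N.
\end{equation}
For $N=1$ this is Liouville's equation $-\Delta u=4e^u$. Its finite mass
solutions were determined by Chen--Li \cite{CL} with moving planes, and
again by Chou--Wan \cite{CW} and Chanillo--Kiessling \cite{CK} with other
methods.

The classification for all $N$ is due to Jost--Wang \cite{JW}. They bound
$u$ from above, expand it at infinity, and find the decay rates from a
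Pohozaev identity and the holonomy of a singular flat connection. They
then invoke the classification of compact totally unramified curves.

Other proofs have appeared as parts of more general results.
Eremenko \cite{E} starts from Calabi's theorem \cite{Ca} that every
solution comes from a holomorphic curve. He represents the curve by entire
functions of finite order, and applies theorems of Frei and P\"oschl on
the growth of solutions of linear differential equations.
Lin--Wei--Ye \cite[Sections 2--3]{LWY} use the Brezis--Merle argument
\cite{BM} and an integral representation to obtain decay of all
derivatives of $u$, and deduce that a family of recursively defined
invariants vanishes. Recently Li--Mu--Nie--Shi--Wei--Xu \cite{LMN},
building on Mu's thesis, treated all simple Lie algebras. They extend
curves of finite area across a puncture by counting intersections with
hyperplanes.

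Here we show that a crude upper bound for a single function is enough.
For an entire map $f=(f_0,\dots,f_N):\C\to\C^{N+1}$, put $\Lambda_0=1$ and
\[
\Lambda_k=\Lambda_k(f)=f\wedge f'\wedge\dots\wedge f^{(k-1)},
\qquad 1\le k\le N+1 .
\]
Exterior powers carry their standard Hermitian norms, and $\Lambda_{N+1}$
is identified with the Wronskian $W(f)=\det\bigl(f_j^{(k)}\bigr)$. Let
$\mathcal P_N$ be the space of complex polynomials of degree at most $N$.

\begin{them}[Jost--Wang]\label{main1}
Let $u=(u_1,\dots,u_N)$ be a $C^2$ solution of \eqref{toda} and
\eqref{mass}. Then there is a basis $f=(f_0,\dots,f_N)$ of $\mathcal P_N$
with $W(f)=1$ such that
\begin{equation}\label{formula}
u_i=\log2-\sum_{j=1}^N a_{ij}\log\|\Lambda_j(f)\|^2,\qquad i=1,\dots,N.
\end{equation}
Conversely, every such basis defines a solution of \eqref{toda} and
\eqref{mass}.
\end{them}

The curves $[f_0:\dots:f_N]$ given by bases of $\mathcal P_N$ are the
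rational normal curves, called rational curves in \cite{JW}. In the arXiv
version of \cite{JW}, the formula is printed without the constant $\log 2$
and the minus sign. Both are needed with the normalization \eqref{toda},
as one sees for $N=1$ from $f=(1,z)$ and $e^u=2(1+|z|^2)^{-2}$.

The same argument gives the geometric form of the result. Its terms are
recalled in subsection \ref{back}.

\begin{them}[Jost--Wang]\label{main2}
Let $\phi:\C\to\CP^N$ be a totally unramified holomorphic curve whose
associated curves have finite area. Then $\phi$ extends to a rational
normal curve $\CP^1\to\CP^N$.
\end{them}

The proof goes as follows. Every solution of \eqref{toda} comes from an
entire map $f$ with $W(f)=1$ (Proposition \ref{curve}). The function
$\log\|f\|^2$ is subharmonic, and both its Laplacian and its negative part
are at most $2\sum_i e^{u_i}$. So it grows at most logarithmically (Lemma
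\ref{growth}), and $f$ is polynomial. Then $W(f)=1$ forces the degree to
be $N$ (Lemma \ref{wronskian}). Apart from calculus and linear algebra,
this uses four textbook facts:
\begin{itemize}
\item interior regularity for Poisson's equation;
\item the mean value inequality for subharmonic functions;
\item an entire function of polynomial growth is a polynomial;
\item the entire solutions of $y^{(n)}+c_{n-1}y^{(n-1)}+\dots+c_0y=0$,
with entire coefficients $c_j$, form a vector space of dimension $n$.
\end{itemize}

The algebraic ingredients are known, although we prove them all.
Proposition \ref{curve} is Calabi's theorem, and Lemma \ref{identities} is
a scalar form of the Frenet equations used in \cite[Section 3]{JW}. The
factorized differential operator of Section 3 is standard in Toda field
theory, see \cite{BG}. The differential equation also appears in
\cite{E,LWY}, and together with a Hermitian form on its solutions in
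\cite{LNW}. Lemma \ref{wronskian} is classical, and so is the device of
bounding a subharmonic function by its means over larger discs. Our
contribution is the observation that the pointwise inequality
\eqref{lower} lets this device replace all the analysis in the proofs
described above.

\section{Analytic aspects: a one-sided growth bound}

In this section we rewrite the system and prove the one estimate that we
need. Write $\p=\p/\p z$ and $\bp=\p/\p\bar z$, so that $\Delta=4\p\bp$.

Let $u$ be a $C^2$ solution of \eqref{toda}. By interior regularity it is
smooth. Put $q_k=\frac12e^{u_k}$ for $1\le k\le N$ and $q_0=q_{N+1}=0$.
Let $w_0,\dots,w_N$ be the real functions determined by
\begin{equation}\label{defw}
e^{w_k-w_{k-1}}=q_k\quad(1\le k\le N),\qquad w_0+\dots+w_N=0 .
\end{equation}
System \eqref{toda} reads $\p\bp(w_k-w_{k-1})=q_{k+1}-2q_k+q_{k-1}$. It
thus says that the $N+1$ functions $\p\bp w_k-(q_{k+1}-q_k)$ coincide.
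Their sum is zero, so \eqref{toda} is equivalent to
\begin{equation}\label{todaw}
\p\bp w_k=q_{k+1}-q_k,\qquad 0\le k\le N .
\end{equation}

\begin{lem}\label{growth}
If $u$ satisfies \eqref{toda} and \eqref{mass}, there is a constant $C$
such that $w_0(z)\le C\log|z|$ for $|z|\ge2$.
\end{lem}

\begin{proof}
Let $\rho=\sum_i e^{u_i}$ and $M=\int_{\R^2}\rho<\infty$. Since
$w_k-w_{k-1}=\log q_k\le e^{u_k}$, we have $w_k\le w_0+\rho$ for every
$k$. Summing over $k$ gives
\begin{equation}\label{lower}
w_0+\rho\ge0 .
\end{equation}
By \eqref{todaw}, $\Delta w_0=2e^{u_1}$, so $0\le\Delta w_0\le2\rho$. The
mean $m(r)$ of $w_0$ over the circle $|z|=r$ therefore satisfies
\[
0\le 2\pi r\,m'(r)=\int_{B_r(0)}\Delta w_0\le 2M .
\]
Thus $m$ is nondecreasing and $m(r)\le m(1)+\frac M\pi\log r$ for
$r\ge1$. Now let $R=|z|\ge2$. The mean value inequality, \eqref{lower} and
the inclusion $B_R(z)\subset B_{2R}(0)$ give
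\[
\pi R^2w_0(z)\le\int_{B_R(z)}(w_0+\rho)\le\int_{B_{2R}(0)}(w_0+\rho)
\le4\pi R^2m(2R)+M .
\]
Dividing by $\pi R^2$ proves the lemma.
\end{proof}

\section{Geometric aspects: solutions and curves}

In this section we pass from solutions to curves and back. Condition
\eqref{mass} is not assumed.

\subsection{From a solution to a linear differential equation}
Let $u$ solve \eqref{toda}. Define operators $L_0,\dots,L_{N+1}$ by
$L_0y=y$ and
\[
L_{k+1}y=D_kL_ky,\qquad\text{where}\quad
D_kv=e^{w_k}\p(e^{-w_k}v)=\p v-(\p w_k)v .
\]
Then $L_k$ is $\p^k$ plus a combination of lower powers of $\p$ with
smooth coefficients.

\begin{lem}\label{identities}
Let $y$ be an entire function. Put $y_k=L_ky$ and $y_{-1}=0$.
\begin{itemize}
\item[(a)] We have $\bp y_k=-q_ky_{k-1}$ for $0\le k\le N+1$.
\item[(b)] If $y_{N+1}=0$, then $E(y)=\sum_{k=0}^Ne^{-w_k}|y_k|^2$ is
constant on $\C$.
\end{itemize}
\end{lem}

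\begin{proof}
(a) The case $k=0$ says that $y$ is holomorphic. Suppose the identity
holds for some $k\le N$. By \eqref{defw}, $D_k(q_ky_{k-1})=q_ky_k$, where
both sides vanish if $k=0$. Hence \eqref{todaw} gives
\[
\bp y_{k+1}=D_k\bp y_k-(\p\bp w_k)y_k
=-q_ky_k-(q_{k+1}-q_k)y_k=-q_{k+1}y_k .
\]

(b) Put $t_k=e^{-w_k}y_{k+1}\overline{y_k}$ for $0\le k\le N$, and
$t_{-1}=0$. Since $\p(e^{-w_k}y_k)=e^{-w_k}y_{k+1}$, part (a) and
\eqref{defw} give
\[
\p\bigl(e^{-w_k}y_k\,\overline{y_k}\bigr)
=e^{-w_k}y_{k+1}\overline{y_k}-q_ke^{-w_k}y_k\overline{y_{k-1}}
=t_k-t_{k-1}.
\]
So $\p E(y)=t_N=0$. As $E(y)$ is real, it is constant.
\end{proof}

\subsection{From the differential equation to a curve}
The curve is an orthonormal basis for the conserved quantity $E$.

\begin{pro}\label{curve}
For every solution of \eqref{toda} there is an entire map
$f:\C\to\C^{N+1}$ with $W(f)=1$ and
\begin{equation}\label{norms}
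\|\Lambda_k(f)\|^2=e^{w_0+\dots+w_{k-1}},\qquad 1\le k\le N+1 .
\end{equation}
\end{pro}

\begin{proof}
Write $L_{N+1}=\p^{N+1}+c_N\p^N+\dots+c_0$. Since $q_{N+1}=0$, Lemma
\ref{identities}(a) shows that $L_{N+1}y$ is entire whenever $y$ is.
Taking $y=1,z,\dots,z^N$ in turn, we find that $c_0,c_1,\dots,c_N$ are
entire. So the entire solutions of $L_{N+1}y=0$ form a space of dimension
$N+1$. By Lemma \ref{identities}(b), $E$ is a Hermitian form on this
space. It is positive definite because $E(y)\ge e^{-w_0}|y|^2$ everywhere.

Let $f=(f_0,\dots,f_N)$ be an orthonormal basis. By polarization,
\[
\sum_{k=0}^Ne^{-w_k}\,L_kf_i\;\overline{L_kf_j}=\delta_{ij}
\qquad\text{at every point of }\C .
\]
This says that the square matrix $\bigl(e^{-w_k/2}L_kf_j\bigr)_{k,j}$ has
orthonormal columns. Its rows are then orthonormal too. That is, the
vectors $L_0f,\dots,L_Nf\in\C^{N+1}$ are mutually orthogonal and
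$\|L_kf\|^2=e^{w_k}$. Since $L_kf-f^{(k)}$ is a combination of
$f,\dots,f^{(k-1)}$, we have
$\Lambda_k=L_0f\wedge\dots\wedge L_{k-1}f$, and \eqref{norms} follows.

For $k=N+1$, \eqref{norms} says that $|W(f)|=1$. So the entire function
$W(f)$ is a constant of modulus one. Dividing $f_0$ by this constant keeps
the basis orthonormal and makes $W(f)=1$.
\end{proof}

\subsection{Wronskians of polynomials}
The degree of a polynomial curve is controlled by its Wronskian.

\begin{lem}\label{wronskian}
The Wronskian of nonzero polynomials of degrees $d_0<\dots<d_n$ is nonzero
and has degree $\sum_j(d_j-j)$. Consequently, $N+1$ polynomials with
Wronskian $1$ form a basis of $\mathcal P_N$.
\end{lem}

\begin{proof}
We may take the polynomials $p_0,\dots,p_n$ to be monic. As $z\to\infty$,
\[
z^{k-d_j}p_j^{(k)}(z)\longrightarrow d_j(d_j-1)\cdots(d_j-k+1).
\]
The limit is a monic polynomial of degree $k$ in $d_j$, so row operations
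reduce the limit matrix to the Vandermonde matrix $(d_j^{\,k})$. Hence
\[
z^{-\sum_j(d_j-j)}\,W(p_0,\dots,p_n)\longrightarrow
\prod_{i<j}(d_j-d_i)\ne0,
\]
which is the first claim.

If $N+1$ polynomials have Wronskian $1$, they are linearly independent. By
elimination their span has a basis with degrees $d_0<\dots<d_N$, and the
Wronskian of this basis is a nonzero constant. So $\sum_j(d_j-j)=0$. As
$d_j\ge j$, we get $d_j=j$ for all $j$.
\end{proof}

\subsection{From a curve back to a solution}\label{back}
This standard material, see \cite[Section 2.4]{GH}, is not needed for the
direct assertion of Theorem \ref{main1}.

Let $f$ be entire with $W(f)=1$, so that no $\Lambda_k$ has a zero. The
infinitesimal Pl\"ucker formula states that
\begin{equation}\label{pluecker}
\p\bp\log\|\Lambda_k\|^2
=\frac{\|\Lambda_{k-1}\|^2\,\|\Lambda_{k+1}\|^2}{\|\Lambda_k\|^4},
\qquad1\le k\le N .
\end{equation}
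Indeed, the left side equals $\|X\|^2/\|\Lambda_k\|^2$, where $X$ is the
component of $\Lambda_k'=\Lambda_{k-1}\wedge f^{(k)}$ orthogonal to
$\Lambda_k$. Let $e_j$ be the component of $f^{(j)}$ orthogonal to
$f,\dots,f^{(j-1)}$. Then $\Lambda_k=e_0\wedge\dots\wedge e_{k-1}$ and
$X=\Lambda_{k-1}\wedge e_k$, so both sides equal
$\|e_k\|^2/\|e_{k-1}\|^2$.

Define $u$ by \eqref{formula}. Then $q_k=\frac12e^{u_k}$ is the right side
of \eqref{pluecker}, and the functions in \eqref{defw} are
$w_k=\log\|\Lambda_{k+1}\|^2-\log\|\Lambda_k\|^2$. So \eqref{pluecker}
gives \eqref{todaw}. Hence $u$ solves \eqref{toda}, and
\begin{equation}\label{density}
e^{w_0}=\|f\|^2,\qquad e^{u_k}=\Delta\log\|\Lambda_k\| .
\end{equation}

Any holomorphic curve $\phi:\C\to\CP^N$ can be written as $[f]$ with $f$
entire and nowhere zero. It is \emph{totally unramified} if $W(f)$ has no
zeros. In that case we may assume $W(f)=1$, because $W(gf)=g^{N+1}W(f)$
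for entire $g$, and $1/W(f)$ has an entire $(N+1)$-st root. The
\emph{associated curves} of $\phi$ are $[\Lambda_k]$, $1\le k\le N$. Up to
a constant factor, the Fubini--Study area of $[\Lambda_k]$ is
$\int_{\R^2}\Delta\log\|\Lambda_k\|$. By \eqref{density}, these areas are
finite exactly when \eqref{mass} holds.

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $f$ from Proposition \ref{curve}. By \eqref{norms} with $k=1$ and
Lemma \ref{growth},
\[
\|f(z)\|^2=e^{w_0(z)}\le|z|^C\qquad\text{for }|z|\ge2 .
\]
So $f_0,\dots,f_N$ are polynomials. Since $W(f)=1$, they form a basis of
$\mathcal P_N$ by Lemma \ref{wronskian}. Finally, \eqref{defw} and
\eqref{norms} give
\[
e^{u_k}=2e^{w_k-w_{k-1}}
=\frac{2\,\|\Lambda_{k-1}\|^2\,\|\Lambda_{k+1}\|^2}{\|\Lambda_k\|^4},
\]
which is \eqref{formula} because $\|\Lambda_0\|=\|\Lambda_{N+1}\|=1$. This
proves the classification.

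Conversely, let $f$ be a basis of $\mathcal P_N$ with $W(f)=1$. By
subsection \ref{back}, \eqref{formula} defines a solution of \eqref{toda}.
The map $\nu=(1,z,z^2/2!,\dots,z^N/N!)$ has Wronskian $1$, so $f=A\nu$
with $A\in SL(N+1,\C)$. The components of $\Lambda_k(\nu)$ are Wronskians
of $k$ monomials of distinct degrees. By Lemma \ref{wronskian} their
largest degree is $k(N+1-k)$. The same holds for $\Lambda_k(f)$, which is
the image of $\Lambda_k(\nu)$ under an invertible linear map. Hence
$r\,\p_r\log\|\Lambda_k(f)\|\to k(N+1-k)$ uniformly as $r=|z|\to\infty$.
By \eqref{density} and the divergence theorem,
\begin{equation}\label{masses}
\int_{\R^2}e^{u_k}=2\pi k(N+1-k),
\end{equation}
so \eqref{mass} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\phi=[f]$ with $W(f)=1$. By subsection \ref{back}, \eqref{formula}
defines a solution of \eqref{toda} and \eqref{mass} with
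$e^{w_0}=\|f\|^2$. Lemma \ref{growth} shows that $f$ is polynomial, and
Lemma \ref{wronskian} that it is a basis of $\mathcal P_N$.
\end{proof}

The two corollaries drawn in \cite{JW} follow as well.

\begin{coro}
The solutions of \eqref{toda} and \eqref{mass} are parametrized
bijectively by $PSL(N+1,\C)/PSU(N+1)$, which has real dimension $N^2+2N$.
\end{coro}

\begin{proof}
The solution given by $f=A\nu$ determines $e^{w_0}=\|A\nu\|^2$. It
therefore determines $A^*A$, since the monomials $z^i\bar z^j$ are
linearly independent. On the other hand, multiplying $A$ on the left by an
element of $SU(N+1)$ changes no $\|\Lambda_k\|$. So solutions correspond
to the cosets $A^{-1}SU(N+1)$ in $SL(N+1,\C)$. The center of $SL(N+1,\C)$
lies in $SU(N+1)$, and the claim follows.
\end{proof}

\begin{coro}
Every solution of \eqref{toda} and \eqref{mass} has the masses
\eqref{masses}. In particular,
$\sum_ja_{ij}\int_{\R^2}e^{u_j}=4\pi$ for each $i$.
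\end{coro}

\begin{proof}
The first claim was shown in the proof of Theorem \ref{main1}. For the
second, the sequence $k(N+1-k)$ vanishes at $k=0$ and $k=N+1$ and has
second difference $-2$.
\end{proof}

\noindent\emph{Remark.}
It is enough to assume \eqref{mass} for a single index $i$, by the
following argument of \cite[Lemma 2.1]{LMN}. If $e^{u_i}$ were integrable
and $e^{u_j}$ were not, where $|i-j|=1$, then \eqref{toda} would give
$\int_{B_r(0)}\Delta u_i\to+\infty$. The circular means of $u_i$ would
then tend to $+\infty$, contradicting $u_i\le e^{u_i}\in L^1(\R^2)$.

\end{document}
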